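# Short proofs of the Hevessy–Vejnar complexity theorem for homeomorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hevessy and Vejnar determined or bounded the Borel complexity of the hyperspace, shift and conjugation actions of several groups of regular homeomorphisms. We give a shorter proof of all the results in their two summary tables. One flow gives every lower bound in the Lipschitz and $C^1$ cases. One argument, in which a closed set stays fixed while the measure varies, encodes measure equivalence on both the interval and the Cantor set. Two shears replace the extension theorems for the Cantor set and the Hilbert cube.

## 1. Introduction

Let $I=[0,1]$, let $Q$ be the Hilbert cube, and let $\mathcal H^+$ be the group of increasing homeomorphisms of $I$. Its subgroups $\mathrm{Lip}$, $\mathrm{Diff}$ and $\mathrm{AC}$ consist of those $g$ for which $g$ and $g^{-1}$ are, respectively, Lipschitz, $C^1$ and absolutely continuous. We give $\mathrm{Lip}$ the uniform topology, $\mathrm{Diff}$ the $C^1$ topology, and $\mathrm{AC}$ the metric $\|f-g\|_\infty+\|f'-g'\|_1$. The last two are Polish groups (see [So] for $\mathrm{AC}$), with the Borel structure inherited from $\mathcal H^+$.

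Call a Borel probability measure *admissible* if it is nonatomic and has full support. Write $\mu\sim\nu$ if $\mu$ and $\nu$ have the same null sets. Let $\equiv$ be this relation on the nonatomic probability measures on $2^{\mathbb N}$. For a compact metrizable space $X$ with homeomorphism group $\mathcal H(X)$, put
$$\mathrm{AC}(X,\mu)=\{h\in\mathcal H(X):h_*\mu\sim\mu\}.$$

A group $G$ of homeomorphisms has three orbit equivalence relations:

- $E^H_G$, from its action on the space $\mathcal F(X)$ of nonempty closed sets;
- $E^C_G$, from conjugation on $G$;
- $E^S_G$, for $G\le\mathcal H^+$, from the shift action $g\cdot h=gh$ on $\mathcal H^+$.

Borel reducibility is written $\le_B$. The symbols $\ell_\infty$ and $c_0$ also denote the coset relations of these spaces on $\mathbb R^{\mathbb N}$. The relations $E_{S_\infty}$ and $E_{G_\infty}$ are universal for Borel actions of $S_\infty$ and of all Polish groups, respectively.

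**Theorem** (Hevessy–Vejnar [HV, Tables 1 and 2]).

- **(a)** Each of $E^H_{\rm Lip}$, $E^S_{\rm Lip}$ and $E^C_{\rm Lip}$ is Borel bireducible with $\ell_\infty$.
- **(b)** The relation $c_0$ reduces to both $E^H_{\rm Diff}$ and $E^C_{\rm Diff}$, and $E_{S_\infty}$ reduces to neither.
- **(c)** The shift actions of $\mathrm{Diff}$ and $\mathrm{AC}$ are turbulent.
- **(d)** $E_{S_\infty}<_B E^H_{\rm AC}\sim_B E^C_{\rm AC}$.
- **(e)** $E_{S_\infty}<_B E^H_{\mathrm{AC}(2^{\mathbb N},\mu)}$ for every admissible $\mu$.
- **(f)** $E^H_{\mathrm{AC}(Q,\mu)}\sim_B E_{G_\infty}$ for every admissible $\mu$.

Moreover, $\equiv$ reduces to the hyperspace relations in (d) and (e).

The $\mathrm{AC}$ case of (c) is due to Solecki [So]. Rosendal [R] had earlier shown that bi-Lipschitz equivalence of compact metric spaces is bireducible with $\ell_\infty$. To my knowledge, [HV] contains the only previous proof of the theorem. Its results outside the tables, such as those on generic orbits and non-universal groups, are not treated here.

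### What is new

The contribution is the proof. The simplifications are as follows.

| Step | In [HV] | Here |
|---|---|---|
| Five lower bounds in (a), (b) | Separate arguments; the one for $C^1$ conjugacy needs equicontinuity and piecewise derivative estimates | One flow and a cycle of four implications (Proposition 1) |
| Upper bounds in (a) | Rosendal's $K_\sigma$ theorem and a passage to graphs | One formula (Proposition 2) |
| Encoding $\equiv$ | Two constructions, each building a marked set for every measure | One argument with a fixed set (Proposition 7) |
| Extending homeomorphisms | Knaster–Reichbach covers; the Oxtoby–Prasad extension theorem for $Z$-sets | Two shears (Proposition 9) |
| Upper bound in (f) | Construction of a Polish topology on $\mathrm{AC}(Q,\mu)$ | A closed subgroup of a product (Proposition 10) |

Propositions 3, 4 and 8 and Section 6 are condensed versions of arguments in [HV] and [So]. The ideas of coding sequences by lengths, and of marking by finite sets and Cantor–Bendixson ranks, also come from [HV].

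### Quoted results

Besides textbook facts [K], we use four results. All four are also inputs to [HV].

- **(Q1)** The orbit relation of a turbulent action of a Polish group does not reduce to $E_{S_\infty}$ [H2].
- **(Q2)** If a Polish group has a compatible complete left-invariant metric, then $E_{S_\infty}$ does not reduce to the orbit relation of any of its continuous actions on Polish spaces [H1].
- **(Q3)** $E_{S_\infty}$ reduces to the orbit relation of $\operatorname{Aut}(\mathbb Q,<)$ on subsets of $\mathbb Q$ [H2], and to the homeomorphism relation on $\mathcal F(2^{\mathbb N})$ [CG]. Also, $E_{G_\infty}$ reduces to the homeomorphism relation on $\mathcal F(Q)$ [Z].
- **(Q4)** Every admissible measure on $Q$ is the image of the product measure under a homeomorphism [OP]. We use this only to pass from the product measure to other measures in (f).

Throughout, $\lambda$ is Lebesgue measure on $I$, or the standard product probability measure on $2^{\mathbb N}$ or $Q$. An element $g\in\mathcal H^+$ lies in $\mathrm{AC}$ exactly when its Stieltjes measure $dg=(g^{-1})_*\lambda$ satisfies $dg\sim\lambda$. Equivalently, $g$ preserves null sets in both directions. This can be checked separately on each member of a countable Borel cover of $I$, and we call that *gluing*.

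## 2. Lipschitz maps and diffeomorphisms

**Proposition 1.** *Let $(G,V)$ be $(\mathrm{Lip},\ell_\infty)$ or $(\mathrm{Diff},c_0)$. Then $V$ reduces to each of $E^S_G$, $E^C_G$ and $E^H_G$.*

The idea is to conjugate bumps by a flow that is linear on their supports. This changes the lengths of the bumps but not their slopes.

*Proof.* It suffices to treat sequences in $[0,\infty)^{\mathbb N}$. Indeed, we may replace $x$ by $(x_1^+,x_1^-,x_2^+,x_2^-,\dots)$, since $|a-b|=|a^+-b^+|+|a^--b^-|$.

For $n\ge1$, let $\alpha_n$ be the increasing affine map of $[-2,2]$ onto $I_n=[\frac1{n+1},\frac1n]$. Suppose $g_n$ are diffeomorphisms of $[-2,2]$ equal to the identity near $\pm2$. Let $\bigoplus g_n\in\mathcal H^+$ equal $\alpha_ng_n\alpha_n^{-1}$ on $I_n$. This map is $C^1$ on $(0,1]$, and its derivative on $I_n$ takes the same values as $g_n'$. By the mean value theorem,
$$(\|\log g_n'\|_\infty)_n\in V\quad\Longrightarrow\quad\textstyle\bigoplus g_n\in G.\tag{1}$$

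Choose smooth compactly supported vector fields $v,w$ on $(-2,2)$ such that $v(t)=-t$ on $[-1,1]$, and $w(t)\ne0$ exactly when $|t|<1$. Let $\varphi_s,\psi_s$ be their flows. Since $\partial_s\log\varphi_s'=v'\circ\varphi_s$, and similarly for $\psi$, there is a constant $L$ with
$$\|\log\varphi_s'\|_\infty,\ \|\log\psi_s'\|_\infty\le L|s|.\tag{2}$$

For $x\in[0,\infty)^{\mathbb N}$ define
$$\theta_x=\textstyle\bigoplus\varphi_{x_n},\qquad f_x=\theta_x\big(\bigoplus\psi_{1/n}\big)\theta_x^{-1},\qquad F_x=\operatorname{Fix}f_x=\theta_x(F_0).$$
These depend continuously on $x$ in the uniform and Hausdorff metrics.

For $s\ge0$ we have $\varphi_s(t)=e^{-s}t$ on $[-1,1]$. Thus $\varphi_s\psi_{1/n}\varphi_s^{-1}$ equals $t\mapsto e^{-s}\psi_{1/n}(e^st)$ for $|t|\le e^{-s}$, and is the identity elsewhere. Its derivative takes the same values as $\psi_{1/n}'$. By (1) and (2), $f_x\in\mathrm{Diff}\subset\mathrm{Lip}$ for every $x$. The components of $I\setminus F_x$, from right to left, are
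$$J_n(x)=\alpha_n\big((-e^{-x_n},e^{-x_n})\big).$$

We claim that
$$x-y\in V\ \Rightarrow\ \theta_xE^S_G\theta_y\ \Rightarrow\ f_xE^C_Gf_y\ \Rightarrow\ F_xE^H_GF_y\ \Rightarrow\ x-y\in V.$$
The first implication follows from (1) and (2), because $\theta_y\theta_x^{-1}=\bigoplus\varphi_{y_n-x_n}$. The second holds because this map conjugates $f_x$ to $f_y$. The third holds because conjugacies match fixed sets.

For the last, let $g\in G$ send $F_x$ to $F_y$. As $g$ is increasing, $gJ_n(x)=J_n(y)$, and so
$$e^{x_n-y_n}=\frac{|gJ_n(x)|}{|J_n(x)|}.$$
If $g\in\mathrm{Lip}$, these ratios are bounded away from $0$ and $\infty$. If $g\in\mathrm{Diff}$, they tend to $g'(0)$. In that case choose $t_n\in J_n(x)$. Both $t_n$ and $g(t_n)$ lie in $I_n$, so $g'(0)=\lim g(t_n)/t_n=1$. ∎

The next formula adapts Rosendal's coding of $K_\sigma$ relations [R]. It needs no compactness assumption on the space.

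**Proposition 2.** *The orbit relation of any continuous action of $\mathrm{Lip}$ on a separable metrizable space $Y$ reduces to $\ell_\infty$.*

*Proof.* For $n\ge0$, let $L_n$ consist of those $g\in\mathcal H^+$ for which $g$ and $g^{-1}$ are $2^n$-Lipschitz. These sets are symmetric, are compact by Arzelà–Ascoli, and satisfy $L_nL_j\subset L_{n+j}$. Fix a countable base $(U_k)$ of $Y$ and put
$$r_{k,m}(y)=\min\big(\{m\}\cup\{n:L_ny\cap U_k\ne\emptyset\}\big)\qquad(k,m\in\mathbb N).$$
These functions are Borel, since each $L_nU_k$ is open.

If $z\in L_jy$, then $L_nz\subset L_{n+j}y$ and $L_ny\subset L_{n+j}z$. Hence $\|r(y)-r(z)\|_\infty\le j$.

Conversely, suppose this inequality holds for an integer $j$. Whenever $z\in U_k$ we have $r_{k,j+1}(z)=0$. Then $r_{k,j+1}(y)\le j$, so $L_jy$ meets $U_k$. As $L_jy$ is compact, it contains $z$. ∎

**Proposition 3.** *$E_{S_\infty}$ reduces to neither $E^H_{\rm Diff}$ nor $E^C_{\rm Diff}$.*

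*Proof.* The map $f\mapsto\log f'$ is a homeomorphism from $\mathrm{Diff}$ onto the closed set $\{u\in C(I):\int e^u=1\}$. So $\rho(f,g)=\|\log f'-\log g'\|_\infty$ is a complete compatible metric. It is right-invariant by the chain rule. Apply (Q2) to the metric $\rho(f^{-1},g^{-1})$. ∎

Propositions 1–3 prove (a) and (b).

## 3. Turbulence

Recall that an action is *turbulent* if all orbits are dense and meagre and all local orbits are somewhere dense. Given an open set $U\ni h$ and an identity neighbourhood $N$, the *local orbit* of $h$ consists of the points reached from $h$ by finitely many moves from $N$ without leaving $U$.

**Proposition 4.** *The shift actions of $\mathrm{Diff}$ and $\mathrm{AC}$ are turbulent. Consequently, $\equiv$ does not reduce to $E_{S_\infty}$.*

*Proof.* Let $G$ be either group. It is dense in $\mathcal H^+$, since the Bernstein polynomials of any $h\in\mathcal H^+$ lie in $\mathrm{Diff}$. A proper dense Borel subgroup is meagre by Pettis's theorem. So all cosets $Gh$ are dense and meagre.

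Given $h,U,N$, we may assume that $N$ is open and symmetric. Choose an open uniform ball $B\subset\mathcal H^+$ about the identity with $Bh\subset U$. The conditions "$g'$ is continuous and positive" and "$dg\sim\lambda$" are preserved by convex combinations. Thus $G\cap B$ is convex, and hence connected in the topology of $G$.

Being joined by a chain of $N$-moves inside $G\cap B$ is an equivalence relation with open classes. It therefore has only one class. So the local orbit contains $(G\cap B)h$, which is dense in $Bh$.

Finally, $kh^{-1}\in\mathrm{AC}$ if and only if $dh\sim dk$. Transporting $dh$ by a fixed Borel isomorphism $I\to2^{\mathbb N}$ reduces $E^S_{\rm AC}$ to $\equiv$. Now apply (Q1). ∎

This proves (c).

## 4. Encoding measure equivalence

In this section $X$ is either $I$ or the lexicographically ordered Cantor set $2^{\mathbb N}$.

**Lemma 5.** *There is a Borel map assigning to each admissible measure $\mu$ on $X$ an increasing homeomorphism $h_\mu$ with $(h_\mu)_*\mu\sim\lambda$.*

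*Proof.* The distribution function $D_\mu(x)=\mu\{y:y\le x\}$ is a continuous nondecreasing surjection $X\to I$. It pushes $\mu$ to Lebesgue measure. For $X=I$, take $h_\mu=D_\mu$.

For $X=2^{\mathbb N}$, the only identifications made by $D_\mu$ are those of $s01^\infty$ with $s10^\infty$, for finite words $s$. Call the common value $d_s(\mu)$. These values are distinct and dense in $(0,1)$. As an ordered set, $X$ is $I$ with each of them doubled.

Run Cantor's back-and-forth between $\{d_s(\mu)\}$ and $\{d_s(\lambda)\}$, with control of slopes (compare [F]). Start with $0\mapsto0$ and $1\mapsto1$, and keep the slopes between consecutive matched points in $(\frac12,2)$. This is possible because a new point, on either side, can be matched with any point close enough to its linearly interpolated value.

The matching extends to some $k\in\mathrm{Lip}$ with $k(d_s(\mu))=d_{\pi(s)}(\lambda)$, where $\pi$ permutes the words. So $k$ lifts to an order automorphism $h_\mu$ of $X$ with $D_\lambda h_\mu=kD_\mu$. Order automorphisms are homeomorphisms. Since $k$ preserves Lebesgue null sets in both directions and $D_\lambda$ is injective off a countable set, $(h_\mu)_*\mu\sim\lambda$.

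To make the construction Borel, always choose the first suitable word in a fixed enumeration. Each $d_s(\mu)$ is continuous in $\mu$, so each choice is Borel. Hence $h_\mu(s10^\infty)=\pi(s)10^\infty$ is Borel in $\mu$. Evaluations on a countable dense set generate the Borel structure of $\mathcal H(X)$. ∎

**Lemma 6.** *There are a closed set $R\subset X$ and a $\lambda$-null Cantor set $C\subset R$ with the following property. Every homeomorphism $g$ of $X$ (increasing if $X=I$) with $gR=R$ fixes $C$ pointwise.*

*Proof.* For $X=I$, let $C$ be the middle-thirds set. Enumerate its gaps, and form $R$ by adding $n$ points in the $n$th gap, for $n\ge1$. Then $g$ preserves the derived set $C$ of $R$. By counting points, it preserves each gap. So it fixes the endpoints of the gaps, which are dense in $C$.

For $X=2^{\mathbb N}$, write the set just constructed as $C\cup\{p_1,p_2,\dots\}$ and embed it in a Cantor set $K$. Choose countable compact sets $W_n\subset[0,1/n]$ whose $n$th Cantor–Bendixson derivative is $\{0\}$; copies of the ordinal $\omega^n+1$ will do. Identify $K$ with $K\times\{0\}$, and put
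$$R=K\cup\bigcup_{n\ge1}\{p_n\}\times W_n.$$
This is a closed subset of the zero-dimensional compact space $K\times\bigcup_nW_n$. It therefore embeds in the null Cantor set $\{x\in2^{\mathbb N}:x_{2n}=0\text{ for all }n\}$.

The set $K$ is perfect, and each $\{p_n\}\times(W_n\setminus\{0\})$ is open in $R$. So the derivatives of $R$ are
$$R^{(m)}=K\cup\bigcup_{n>m}\{p_n\}\times W_n^{(m)}\qquad(m\ge0).$$
It follows that $K=\bigcap_mR^{(m)}$ and
$$K\cap\overline{R^{(m)}\setminus K}=C\cup\{p_n:n>m\}.$$
Every homeomorphism of $R$ preserves all these sets. Hence it fixes each $p_n$, and by continuity it fixes $C$ pointwise. ∎

**Proposition 7.** *The relation $\equiv$ reduces to $E^H_{\rm AC}$ and to $E^H_{\mathrm{AC}(2^{\mathbb N},\lambda)}$.*

*Proof.* Let $G$ be the group in question, and take $R$ and $C$ from Lemma 6. Regard $\equiv$ as a relation on measures on $C$. For a nonatomic probability measure $\nu$ on $C$, the measure $\mu=(\lambda+\nu)/2$ on $X$ is admissible. We claim that the Borel map
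$$\nu\longmapsto h_\mu(R)$$
is a reduction. Let $\nu'$ be another such measure and put $\mu'=(\lambda+\nu')/2$.

If $\nu\sim\nu'$, then $\mu\sim\mu'$. So $h_{\mu'}h_\mu^{-1}$ lies in $G$, and it sends $h_\mu(R)$ to $h_{\mu'}(R)$.

Conversely, suppose $a\in G$ sends $h_\mu(R)$ to $h_{\mu'}(R)$. Then $g=h_{\mu'}^{-1}ah_\mu$ satisfies $gR=R$ and $g_*\mu\sim\mu'$. By Lemma 6, $g$ is the identity on $C$. Restricting the two measures to the $\lambda$-null set $C$ gives $\nu\sim\nu'$. ∎

## 5. Comparison with the universal relations

**Proposition 8.** *$E_{S_\infty}\le_BE^H_{\rm AC}$.*

*Proof.* Index the gaps of the middle-thirds set $C$ by $\mathbb Q$ in increasing order. For $A\subset\mathbb Q$, let $F_A$ be $C$ together with the midpoints of the gaps indexed by $A$. The map $A\mapsto F_A$ is continuous.

Suppose $\pi\in\operatorname{Aut}(\mathbb Q,<)$ sends $A$ to $A'$. Map each gap $q$ onto the gap $\pi(q)$ by the increasing affine map. This extends to some $h\in\mathcal H^+$ with $hC=C$ and $hF_A=F_{A'}$. Since $C$ is null, $h\in\mathrm{AC}$ by gluing.

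Conversely, any $h\in\mathcal H^+$ with $hF_A=F_{A'}$ preserves the derived set $C$. It induces an order automorphism of the gaps that takes $A$ to $A'$. Apply (Q3). ∎

For the other two spaces we use Klee's trick [Kl]. The point is that its shears can be chosen to preserve null sets.

**Proposition 9.** *For $Y=2^{\mathbb N}$ or $Y=Q$, the homeomorphism relation on $\mathcal F(Y)$ reduces to $E^H_{\mathrm{AC}(Y,\lambda)}$.*

*Proof.* We first choose a copy $B\subset Y$ of $Y$ and maps $T_b\in\mathrm{AC}(Y,\lambda)$, for $b\in B$, such that $T_b(0)=b$ and $(b,y)\mapsto T_by$ is continuous.

For $Y=2^{\mathbb N}$, take $B=Y$ and $T_by=b+y\pmod2$.

For $Y=Q=[-1,1]^{\mathbb N}$, take
$$B=\prod_{n\ge1}[-2^{-n},2^{-n}],\qquad(T_by)_n=y_n+b_n(1-|y_n|).$$
The $n$th coordinate map is a homeomorphism of $[-1,1]$ with slopes $1\pm b_n$. So $T_b$ multiplies the measure of each cylinder box by a factor between $\prod(1-2^{-n})>0$ and $\prod(1+2^{-n})<\infty$. These bounds pass to all Borel sets by the monotone class theorem.

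Interleaving coordinates identifies $(Y,\lambda)$ with $(Y^2,\lambda\times\lambda)$. It therefore suffices to show that the continuous map $A\mapsto A\times\{0\}$, from $\mathcal F(B)$ to $\mathcal F(Y^2)$, is a reduction. Sets in the same orbit are certainly homeomorphic.

Conversely, let $h:A\to A'$ be a homeomorphism. Extend $h$ and $h^{-1}$ to continuous maps $u,v:Y\to B$. For $Q$, use Tietze's theorem in each coordinate. For $2^{\mathbb N}$, use retractions onto $A$ and $A'$. Define
$$S_u(x,y)=(x,T_{u(x)}y),\qquad S_v(x,y)=(x,T_{v(x)}y),\qquad\sigma(x,y)=(y,x).$$
These are continuous bijections of the compact space $Y^2$. By Fubini's theorem they lie in $\mathrm{AC}(Y^2,\lambda\times\lambda)$. For $a\in A$,
$$(a,0)\ \xrightarrow{\ S_u\ }\ (a,h(a))\ \xrightarrow{\ \sigma\ }\ (h(a),a)\ \xrightarrow{\ S_v^{-1}\ }\ (h(a),0).$$
So $S_v^{-1}\sigma S_u$ sends $A\times\{0\}$ onto $A'\times\{0\}$. ∎

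The upper bound uses Koopman operators, which appear in [HV] for a different purpose.

**Proposition 10.** *For every Borel probability measure $\mu$ on a compact metrizable space $X$, we have $E^H_{\mathrm{AC}(X,\mu)}\le_BE_{G_\infty}$.*

*Proof.* Let $\mathcal U$ be the unitary group of $L^2(\mu)$ with the strong operator topology, and let $M_\phi$ denote multiplication by $\phi$. The set
$$\Gamma=\{(h,U)\in\mathcal H(X)\times\mathcal U:\ M_\phi U=UM_{\phi\circ h}\text{ for all }\phi\in C(X)\}$$
is a closed subgroup, hence a Polish group. It acts continuously on $\mathcal F(X)$ through its first coordinate. So it suffices to show that its first projection is $\mathrm{AC}(X,\mu)$.

If $h_*\mu\sim\mu$, then $U\xi=(dh_*\mu/d\mu)^{1/2}\,(\xi\circ h^{-1})$ defines a unitary with $(h,U)\in\Gamma$.

Conversely, if $(h,U)\in\Gamma$, then for every $\phi\in C(X)$,
$$\int\phi\circ h\,d\mu=\langle UM_{\phi\circ h}1,U1\rangle=\langle M_\phi U1,U1\rangle=\int\phi\,|U1|^2\,d\mu.$$
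Thus $h_*\mu\ll\mu$. The same holds for $h^{-1}$, so $h_*\mu\sim\mu$. ∎

## 6. Absolutely continuous conjugacy

Put $s_f=\operatorname{sign}(f-\mathrm{id})$.

**Lemma 11.** *Two maps $f,g\in\mathrm{AC}$ are conjugate in $\mathrm{AC}$ if and only if $s_g\circ h=s_f$ for some $h\in\mathrm{AC}$.*

*Proof.* A conjugacy has this property. For the converse, replace $f$ by $hfh^{-1}$, so that $s_f=s_g$.

Let $k$ be the identity on the common fixed set. In each complementary component, choose a point $a$, and let $P$ be the half-open interval from $a$ to $f(a)$. The intervals $f^nP$, for $n\in\mathbb Z$, partition the component. Let $\beta$ be the increasing affine map that fixes $a$ and sends $f(a)$ to $g(a)$. Put $k=g^n\beta f^{-n}$ on $f^nP$.

Then $k$ is an increasing bijection of $I$ with $kf=gk$. It lies in $\mathrm{AC}$ by gluing. ∎

**Proposition 12.** *$E^H_{\rm AC}\sim_BE^C_{\rm AC}$.*

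*Proof. From sets to maps.* We work on $[0,2]$ and rescale afterwards. Let $j(F)\in\{1,2,3,4\}$ encode $F\cap\{0,1\}$, and define
$$f_F(t)=\begin{cases}t+\frac12\operatorname{dist}(t,F\cup\{0,1\}),&0\le t\le1,\\[2pt] t-\frac12\operatorname{dist}(t,j(F)^{-1}\mathbb Z),&1\le t\le2.\end{cases}$$
This is an increasing bi-Lipschitz homeomorphism, and it is a Borel function of $F$.

If $hF=F'$ with $h\in\mathrm{AC}$, extend $h$ by the identity on $[1,2]$. Lemma 11 then shows that $f_F$ and $f_{F'}$ are conjugate.

Conversely, the set $\{f_F<\mathrm{id}\}$ has $j(F)$ components and infimum $1$. So a conjugacy $h$ from $f_F$ to $f_{F'}$ fixes $1$ and forces $j(F)=j(F')$. It also sends $F\cup\{0,1\}$ onto $F'\cup\{0,1\}$. Hence $hF=F'$.

*From maps to sets.* Let $Z_f$ be the boundary of $\operatorname{Fix}f$ in $\mathbb R$. It is closed and nowhere dense, and it contains $0$ and $1$. On each gap $(a,b)$ of $Z_f$, the function $s_f$ has a constant value $s$. Form the closed set $R_f$ from $Z_f$ by inserting $a+(b-a)P_s$ in each gap, where
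$$P_0=\emptyset,\qquad P_1=[\tfrac15,\tfrac25],\qquad P_{-1}=[\tfrac15,\tfrac25]\cup[\tfrac35,\tfrac45].$$

The one-point components of $R_f$ are exactly the points of $Z_f$. The number of intervals in a gap determines the sign there. So $hR_f=R_g$ with $h\in\mathrm{AC}$ implies $s_g\circ h=s_f$, and Lemma 11 applies.

Conversely, a conjugacy $h\in\mathrm{AC}$ from $f$ to $g$ sends $Z_f$ to $Z_g$ and preserves signs. Keep $h$ on $Z_f$ and make it affine on each gap. The new map lies in $\mathrm{AC}$ by gluing, and it sends $R_f$ to $R_g$.

It remains to check that $f\mapsto R_f$ is Borel. An open interval $O\subset\mathbb R$ meets $Z_f$ exactly when it meets both $\operatorname{Fix}f$ and its complement. This is a Borel condition on $f$. Hence, for rational $q\in I\setminus Z_f$, the endpoints and the sign of the gap containing $q$ are Borel in $f$. Taking the union over $q$ shows that "$R_f$ meets $O$" is a Borel condition. ∎

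## 7. Completion of the proof

Parts (a)–(c) were proved in Sections 2 and 3.

In (e) and (f) we may assume $\mu=\lambda$. Indeed, Lemma 5 and (Q4), respectively, give a homeomorphism $h$ with $h_*\mu\sim\lambda$. It conjugates $\mathrm{AC}(X,\mu)$ onto $\mathrm{AC}(X,\lambda)$, so $F\mapsto hF$ is an isomorphism of the hyperspace relations.

By Propositions 8 and 9 and (Q3), $E_{S_\infty}$ reduces to the hyperspace relations in (d) and (e). By Proposition 7, so does $\equiv$. Proposition 4 then shows that neither hyperspace relation reduces to $E_{S_\infty}$. Together with Proposition 12, this proves (d), (e) and the final assertion of the theorem.

Part (f) follows from Propositions 9 and 10 and (Q3). ∎
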